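# Fastest orbits and the non-diffusive phase in the stadium billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study momentum transport in the Bunimovich stadium with short flat sides of length $\varepsilon$. For the exact billiard map, away from grazing collisions, we prove that: (i) no orbit changes its momentum by more than $C(\varepsilon^{1/2}+\varepsilon^{3/2}N)$ in $N$ collisions; (ii) every momentum history of slope at most $c\varepsilon^{3/2}$ is followed by a true orbit, so the shortest transport time has exact order $\varepsilon^{-3/2}$; (iii) for $N\ll\varepsilon^{-3/4}$ the mean square displacement of an ensemble with continuous density is $\varepsilon^{3/2}[F(N\sqrt\varepsilon)+o(1)]$, where $F$ is an explicit sum over resonances; (iv) this quantity has a plateau for $\varepsilon^{-1/2}\ll N\ll\varepsilon^{-3/4}$, whose height becomes of order $\varepsilon$ for the ensemble launched at zero momentum; (v) at shorter times the displacement obeys a Cauchy law of width $\varepsilon\log N$. The spreading is therefore not normal diffusion on a time window that diverges as $\varepsilon\to0$.

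## I. Introduction

Billiards close to the circle are among the simplest systems that combine chaos with slow transport. The stadium of Bunimovich [1] consists of two half circles of unit radius joined by two parallel segments of length $\varepsilon$. A collision is described by the arclength $s$ and the momentum $p=\sin\alpha$, where $\alpha$ is the angle of incidence. The collision map preserves $ds\,dp$. It is ergodic for every $\varepsilon>0$, while for $\varepsilon=0$ it conserves $p$.

Borgonovi, Casati and Li [2] and Casati and Prosen [3] found momentum diffusion at a rate proportional to $\varepsilon^{5/2}$, using simulations and an approximate map. The exponent is explained by a Markov model of transport through cantori, developed for the sawtooth map [4,5]. The cantori of the stadium itself were studied by Meiss [6].

Lozej and Robnik [7] fitted the exact dynamics by a diffusion equation with coefficient $D_0(1-p^2)$. For an ensemble launched at $p=0$ their model gives

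$$\langle p_N^2\rangle=\tfrac13\left(1-e^{-N/N_T}\right),\qquad N_T\propto\varepsilon^{-5/2}. \tag{1}$$

They concluded that the diffusion is normal for all initial conditions, and that the second moment and the distribution function give the same diffusion constant. They also saw an initial non-diffusive phase, which they excluded from the fits and absorbed into an empirical prefactor. This transient had been noticed in Ref. [8], where its time scale was left open.

The rigorous results known to us either concern a fixed table, such as the limit theorems of Ref. [9], or give no dependence on $\varepsilon$, such as Mather's construction of orbits crossing a region of instability [10]. The cantorus flux of the sawtooth map [4,5] suggests a drift speed $\varepsilon^{3/2}$. A flux, however, constrains only ensembles, and it does not produce an orbit moving at that speed. Here we obtain matching upper and lower bounds for individual orbits, and use the upper bound to calculate the non-diffusive phase without fitted parameters.

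In section II we derive the collision equations and the speed limit. In section III we construct the fastest orbits. Section IV treats the variance and section V the distribution function. Section VI discusses the results.

Throughout, $p_*<1$ is fixed and $\varepsilon$ is sufficiently small. The positive constants $c,C$ may depend on $p_*$ and on the initial density, but not on $\varepsilon$ or $N$. We write $\|t\|$ for the distance from $t$ to the integers, and $\ell=\lfloor\varepsilon^{-1/2}\rfloor$.

## II. The stadium map and the speed limit

**Theorem 1.** *Every orbit with $|p_n|\le p_*$ for $0\le n\le N$ satisfies*

$$|p_N-p_0|\le C\left(\varepsilon^{1/2}+\varepsilon^{3/2}N\right).$$

### A. The collision equations

We use support-function coordinates, as in Ref. [11]. Let $\psi$ be the direction of the outward normal, measured so that the flat sides have $\psi\in\pi\mathbb Z$. The support function is $1+\frac\varepsilon2|\sin\psi|$. Put $\delta=\pi/2-\alpha$, so that $p=\cos\delta$.

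The angular momenta about the centre, before and after collision $n$, are

$$L_n^\mp=\cos\delta_n+\tfrac\varepsilon2\left(|\sin\psi_n|\cos\delta_n\mp\kappa_n\sin\delta_n\right). \tag{2}$$

On the arcs, $\kappa_n$ is the derivative of $|\sin\psi|$ at $\psi_n$. On a flat side, $\kappa_n\in[-1,1]$ specifies the point of impact. A directed line is determined by its direction and its angular momentum. Hence a sequence of collisions is an orbit exactly when

$$\psi_n+\delta_n=\psi_{n+1}-\delta_{n+1},\qquad L_n^+=L_{n+1}^-. \tag{3}$$

In particular, $p$ changes by $O(\varepsilon)$ per collision.

Set $x_n=\psi_n/\pi$ and $v_n=\frac2\pi\arccos L_n^-$. Expanding the arccosine for $|p|\le p_*$ gives $v_n=2\delta_n/\pi+O(\varepsilon)$ and

$$v_{n+1}=v_n+\varepsilon f(x_n)+O(\varepsilon^2),\qquad x_{n+1}=x_n+v_{n+1}+O(\varepsilon). \tag{4}$$

Here $f$ has period one and equals $-\frac2\pi\cos\pi x$ on $(0,1)$. At an integer, $f(x_n)$ denotes some value between the one-sided limits. We keep the error terms throughout. In this section we use only that $f$ has zero mean and bounded variation.

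### B. Approximately invariant curves

We solve a smoothed version of Percival's hull-function equation [12]. Put

$$\lambda=A\sqrt\varepsilon,\qquad M=\lfloor1/(4\lambda)\rfloor,$$

so that $\frac18\le\lambda M\le\frac14$. The large constant $A$ will be fixed in Lemma 2. Until then, all constants are independent of $A$.

Call $\omega$ *good* if $\|m\omega\|\ge\lambda$ for $1\le m\le M$. For good $\omega$, any $M+1$ consecutive points $t_n=t+n\omega$ are $\lambda$-separated modulo one.

Let $J\ge0$ be the Jackson kernel, an even trigonometric polynomial of degree at most $M$ with $\int J=1$ and $J(t)\le CM(1+M\|t\|)^{-4}$. Separation gives, for $k=2,3$ and any periodic $g$ of bounded variation,

$$\sum_{m=1}^M\|m\omega\|^{-k}\le C\lambda^{-k},\qquad \sum_{n=0}^MJ(t_n)\le CM,\qquad \sum_{n=0}^M|g-J*g|(t_n)\le C\operatorname{Var}g. \tag{5}$$

For the last bound, integrate the inequality $\sum_n|g(t_n)-g(t_n-s)|\le C(1+M\|s\|)\operatorname{Var}g$ against $J(s)$.

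**Lemma 1.** *For large $A$ and every good $\omega$ there is a function $U(t)=t+u(t)$, with $u$ periodic and $|u'|\le\frac12$, having the following properties. With $g=f\circ U$ and $w(t)=u(t)-u(t-\omega)$,*

$$w(t+\omega)-w(t)=\varepsilon(J*g)(t), \tag{6}$$

$$|w|+|w'|\le\frac{C\varepsilon}\lambda,\qquad \int_0^1w^2\,dt\le C\varepsilon^2\sum_{m=1}^M\frac1{m^2\|m\omega\|^2}. \tag{7}$$

*The functions $W_\omega=w\circ U^{-1}$ satisfy $\|W_\omega-W_{\tilde\omega}\|_\infty\le\frac12|\omega-\tilde\omega|$ for all good $\omega,\tilde\omega$.*

*Proof.* Define

$$P(t)=-\sum_{0<|m|\le M}\frac{\hat J_me^{2\pi imt}}{4\sin^2\pi m\omega},\qquad R(t)=P(t)-P(t-\omega).$$

Then $\hat R_m=\hat J_m/(e^{2\pi im\omega}-1)$ for $m\ne0$, and $R(t+\omega)-R(t)=J(t)-1$. By (5), $|P|\le C\lambda^{-2}$ and $|R(t_n)-R(t)|\le CM$ for $n\le M$. Since $\sum_{n=1}^MR(t_n)=P(t_M)-P(t)$, it follows that $|R|\le C/\lambda$.

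Consider the map $u\mapsto\varepsilon P*(f\circ U)$ on periodic functions with Lipschitz constant at most $\frac12$. The image has derivative bounded by $\varepsilon\|P\|_\infty\operatorname{Var}f\le C/A^2$. Bounded variation and $U'\ge\frac12$ also give

$$\|f\circ U-f\circ\tilde U\|_{L^1}\le C\|u-\tilde u\|_\infty. \tag{8}$$

For large $A$ the map is therefore a contraction in the supremum norm. Let $u$ be its fixed point.

We have $\int g(1+u')=\int f=0$. Also $\int gu'=\varepsilon\int g\,(P'*g)=0$, because $P'$ is odd. Thus $\int g=0$. Now $w=\varepsilon R*g$ gives (6). It also gives (7), by $|R|\le C/\lambda$ and $|\hat g_m|\le C/|m|$.

Finally let $\tilde\omega$ be good and put $\Delta=|\omega-\tilde\omega|$. Subtracting Fourier coefficients and using (5), we find

$$\|(P-\tilde P)*\tilde g\|_\infty\le C\lambda^{-3}\Delta,\qquad \|(R-\tilde R)*\tilde g\|_\infty\le C\lambda^{-2}\Delta.$$

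The contraction property gives $\|u-\tilde u\|_\infty\le C\varepsilon\lambda^{-3}\Delta$. By (7) and (8),

$$\|W_\omega-W_{\tilde\omega}\|_\infty\le C\frac\varepsilon\lambda\|u-\tilde u\|_\infty+C\frac{\varepsilon}{\lambda^{2}}\Delta\le\frac C{A^2}\Delta.\qquad\square$$

Extend $W_\omega$ to all $\omega$ by linear interpolation across the gaps of the good set. It remains $\frac12$-Lipschitz in $\omega$. The graphs $\Gamma_\omega(x)=\omega+W_\omega(x)$ therefore fill the cylinder without crossing. The equation $v=\Gamma_I(x)$ defines a coordinate $I(x,v)$, with $\frac12\le\partial v/\partial I\le\frac32$. Write $I_n=I(x_n,v_n)$.

### C. Crossing the curves

**Lemma 2.** *Let $A$ be large enough, let $\omega$ be good, and put $D_n=v_n-\Gamma_\omega(x_n)$. If $D_{k-1}\le0<D_k$ or $D_{k-1}\ge0>D_k$, then $|D_n|\le C\varepsilon$ for $k\le n\le k+M$, as long as $|p|\le p_*$.*

*Proof.* Write $x_{k-1}=U(t)$. Equations (4) and (6) give $x_k=U(t+\omega)+D_{k-1}+O(\varepsilon)$. The slope of $\Gamma_\omega$ is $O(\varepsilon/\lambda)$, so

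$$|D_k-D_{k-1}|\le C\varepsilon+\tfrac12|D_{k-1}|.$$

The change of sign then forces $|D_k|\le C\varepsilon$.

Relabel time so that $k=0$. Choose $t_0$ with $U(t_0)=x_0$, and put $d_n=x_n-U(t_n)$ and $z_n=v_n-\omega-w(t_n)$. Then $d_0=0$, $z_0=D_0$, and

$$d_{n+1}=d_n+z_{n+1}+O(\varepsilon),$$
$$z_{n+1}=z_n+\varepsilon[f(x_n)-f(U(t_n))]+\varepsilon(g-J*g)(t_n)+O(\varepsilon^2).$$

Suppose $|d_j|\le\lambda$ for $j\le n<M$. The points $U(t_j)$ are $\lambda/2$-separated, so their $2\lambda$-neighbourhoods have bounded overlap. Consequently

$$\sum_{j\le n}|f(x_j)-f(U(t_j))|\le C\operatorname{Var}f.$$

Together with (5), this gives $|z_{n+1}|\le C\varepsilon$ and $|d_{n+1}|\le C\varepsilon M\le C\lambda/A^2$. For large $A$ the induction closes. Finally, $|D_n|\le|z_n|+C(\varepsilon/\lambda)|d_n|\le C\varepsilon$. $\square$

Fix such an $A$. Let $\mu(\omega)$ be the Lebesgue measure of the good numbers in $[0,\omega]$.

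The least good number $\omega\ge I_0$ has $\mu(\omega)=\mu(I_0)$. By Lemma 2, $I_n\le\omega+C\varepsilon$ for $n\le M$. The same argument applies downwards. Repeating it over blocks of $M$ collisions gives

$$|\mu(I_N)-\mu(I_0)|\le C(\varepsilon+\varepsilon^{3/2}N). \tag{9}$$

It remains to account for the gaps. These are the intervals $Z_r=\{|\omega-r|<\lambda/q\}$, where $r=j/q$ is in lowest terms and $q\le M$. The larger intervals $Z_r^*=\{|\omega-r|<1/(2qM)\}$ are disjoint, since $|r-r'|\ge1/(qq')$. Moreover, $\frac14\le|Z_r|/|Z_r^*|\le\frac12$.

Set $\gamma=|Z_r|$ on $Z_r^*$, and $\gamma=0$ elsewhere. If a gap meets $[\omega,\omega']$, then either $Z_r^*\subset[\omega,\omega']$ or $Z_r^*$ contains an endpoint. In the first case the gap is no longer than the good part of $Z_r^*$. Hence

$$|\omega-\omega'|\le2|\mu(\omega)-\mu(\omega')|+\gamma(\omega)+\gamma(\omega').$$

Combining this with (9), we obtain

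$$|v_N-v_0|\le C(\varepsilon+\varepsilon^{3/2}N)+Y(x_0,v_0)+Y(x_N,v_N), \tag{10}$$

where $Y=|W_I(x)|+\gamma(I)\le C\sqrt\varepsilon$. Since $p=\cos(\pi v/2)+O(\varepsilon)$, Theorem 1 follows. $\square$

## III. The fastest orbits

The speed limit has a converse.

**Theorem 2.** *There is $c_0>0$ with the following property. For every sequence $\bar p_0,\dots,\bar p_N\in[-p_*,p_*]$ with $|\bar p_{n+1}-\bar p_n|\le c_0\varepsilon^{3/2}$, there is a billiard orbit with $|p_n-\bar p_n|\le C\sqrt\varepsilon$ for $0\le n\le N$.*

Adding a weak force to the action is an idea in the spirit of Mather [10]. An affine force is also used by Du [13] for generic twist maps. Here we let the force act through integer labels of the half circles, so that it leaves the collision law unchanged.

*Proof.* Extend the sequence by constants, so that $N\ge\ell$ and $\bar p_{N+1}$ is defined. Put $e_n=\bar p_{n+1}-\bar p_n$, and assume $c_0\le1$.

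Choose a compact interval $\mathcal I\subset(0,\pi)$ containing $\arccos[-p_*,p_*]$ in its interior. Choose smooth functions $\sigma,\chi$ on $\mathbb R$ that equal $\sin$ on $\mathcal I$, with $-C\le\sigma''\le-c$, $\chi\ge c$, and $\chi,\chi',\chi''$ bounded.

For real numbers $\varphi_0,\dots,\varphi_{N+1}$ and integers $b_0,\dots,b_N$, set

$$\delta_n=\tfrac12(\varphi_{n+1}-\varphi_n),\qquad\psi_n=\tfrac12(\varphi_{n+1}+\varphi_n),\qquad\vartheta_n=\psi_n-\pi b_n.$$

Subject to $-1\le\vartheta_n\le\pi+1$, maximize

$$\mathcal A=\sum_{n=0}^N\left[2\sigma(\delta_n)-(\bar p_n+\bar p_{n+1})\delta_n+\varepsilon\chi(\delta_n)\sin\vartheta_n-e_n\vartheta_n\right].$$

Each summand is invariant under $(\varphi,b)\mapsto(\varphi+\pi,b+1)$ and tends to $-\infty$ as $|\delta_n|\to\infty$. A maximizer therefore exists. We show in three steps that it is the required orbit.

*Step 1: the stationarity equations.* If $\vartheta_n<0$, replacing $b_n$ by $b_n-1$ changes $\mathcal A$ by

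$$2\varepsilon\chi(\delta_n)|\sin\vartheta_n|-\pi e_n. \tag{11}$$

This cannot be positive, so $\vartheta_n\ge-C\sqrt\varepsilon$. Similarly $\vartheta_n\le\pi+C\sqrt\varepsilon$. The constraints are thus inactive, and $\mathcal A$ is stationary in all the $\varphi_n$.

The identity

$$-(\bar p_n+\bar p_{n+1})\delta_n-e_n\psi_n=\bar p_n\varphi_n-\bar p_{n+1}\varphi_{n+1}$$

shows that these terms telescope. Stationarity at the interior indices therefore reads $L_n^+=L_{n+1}^-$, where

$$L_n^\pm=\sigma'(\delta_n)+\tfrac\varepsilon2\left(\chi'(\delta_n)\sin\vartheta_n\pm\chi(\delta_n)\cos\vartheta_n\right). \tag{12}$$

In particular, $|\delta_{n+1}-\delta_n|\le C\varepsilon$.

*Step 2: the maximizer follows the prescribed momenta.* The first two terms of the $n$th summand are maximal at $\delta_n^*=\arccos\frac12(\bar p_n+\bar p_{n+1})$. Take any $\ell$ consecutive indices and replace $\delta_n$ there by $\delta_n^*+\Delta$. Choose $0\le\Delta\le\pi/(2\ell)$ so that all later $\varphi_n$ are translated by a multiple of $\pi$. Translate the later labels accordingly, and choose any admissible labels inside the window.

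The summands outside the window do not change. Maximality and the concavity of $\sigma$ give

$$c\sum_{\rm window}(\delta_n-\delta_n^*)^2\le C\ell\Delta^2+C\varepsilon\ell\le C\sqrt\varepsilon.$$

Thus $|\delta_n-\delta_n^*|\le C\sqrt\varepsilon$ at one index of the window. By Step 1 the same bound holds throughout the window, and hence for all $n$. In particular $\delta_n\in\mathcal I$.

*Step 3: the labels are correct.* Suppose $\vartheta_j\le0$. For a small constant $\eta>0$, replace $\varphi_n$ by $\varphi_n-y_n$, where

$$y_n=\eta\sqrt\varepsilon\,\Big(1-\frac{\operatorname{dist}(n,\{j,j+1\})}{\ell}\Big)_+.$$

The constraints still hold. The first variation vanishes, including at the free ends, so $\mathcal A$ decreases by at most

$$C\sum(y_{n+1}-y_n)^2+C\varepsilon\sum y_n^2\le C\eta^2\varepsilon^{3/2}.$$

Now $\vartheta_j\le-\eta\sqrt\varepsilon$. By (11), lowering $b_j$ gains at least $(c\eta-\pi c_0)\varepsilon^{3/2}$. If we choose first $\eta$ and then $c_0$ small enough, the gain exceeds the loss. This is a contradiction. The case $\vartheta_j\ge\pi$ is symmetric.

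Hence $0<\vartheta_n<\pi$ for every $n$. Then (12) coincides with (2), and both equations (3) hold. The maximizer is a billiard orbit, and Step 2 gives the required estimate. $\square$

Theorems 1 and 2 determine the order of the shortest transport time. For fixed $-p_*<p'<p''<p_*$, let $N_{\min}$ be the least number of collisions in which any orbit passes from $p\le p'$ to $p\ge p''$. For small $\varepsilon$,

$$c\,(p''-p')\,\varepsilon^{-3/2}\le N_{\min}\le C\,(p''-p')\,\varepsilon^{-3/2}. \tag{13}$$

## IV. Analysis of the variance

For each reduced fraction $r=j/q\in(0,2)$, put $p_r=\cos(\pi r/2)$ and $\beta=\pi/(2q)$. Consider the truncated pendulum

$$\ddot\zeta=\Lambda^2\sin\zeta,\qquad\Lambda^2=\frac2{q\sin\beta},\qquad-\beta\le\zeta\le\beta, \tag{14}$$

with the endpoints $\pm\beta$ identified. Averaged potentials of this kind were used by Prange, Narevich and Zaitsev [14] to describe quantum states of the stadium. Define

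$$G_q(\tau)=\frac1{2\beta}\int_{-\beta}^{\beta}\!\int_{\mathbb R}\big(\dot\zeta(\tau)-\dot\zeta_0\big)^2\,d\dot\zeta_0\,d\zeta_0,\qquad H_q(\tau)=\frac1{2\beta}\int_{-\beta}^\beta\dot\zeta(\tau)^2\Big|_{\dot\zeta_0=0}\,d\zeta_0.$$

An overbar below denotes the time average along an orbit of (14).

**Theorem 3.** *Let $s_0$ be uniformly distributed and independent of $p_0$. Let $N=o(\varepsilon^{-3/4})$ and $\tau=N\sqrt\varepsilon$.*

*(a) If $p_0$ has a continuous density $\rho$ with compact support in $(-1,1)$, then*

$$\langle(p_N-p_0)^2\rangle=\varepsilon^{3/2}\,[F(\tau)+o(1)],\qquad F(\tau)=\frac18\sum_r\rho(p_r)(1-p_r^2)^{3/2}G_q(\tau). \tag{15}$$

*Nevertheless, $(p_N-p_0)/\varepsilon^{3/4}\to0$ in probability.*

*(b) If $p_0=p_r$ for a fixed $r$, then*

$$\langle(p_N-p_0)^2\rangle=\frac\varepsilon4\left[(1-p_r^2)H_q(\tau)+o(1)\right]. \tag{16}$$

*(c) The series for $F$ converges uniformly in $\tau$. As $\tau\to\infty$, the functions $G_q$ and $H_q$ tend to the positive limits*

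$$G_q(\infty)=\frac1\beta\iint\big(\dot\zeta-\overline{\dot\zeta}\big)^2\,d\zeta\,d\dot\zeta,\qquad H_q(\infty)=\frac1{2\beta}\int_{-\beta}^{\beta}\overline{\dot\zeta^2}\,\Big|_{\dot\zeta_0=0}\,d\zeta_0.$$

By Theorem 1, all these orbits satisfy $|p_n-p_0|\le C\sqrt\varepsilon$ for $n\le N$. We may therefore choose $p_*$ so that section II applies throughout.

### A. The averaged motion

The energy $E=\frac12\dot\zeta^2+\Lambda^2\cos\zeta$ is conserved by (14). The potential varies by $O(\beta^2)$, so for every $\tau$

$$|\dot\zeta(\tau)-\dot\zeta_0|\le C\min\left(\beta,\ \beta^2/|\dot\zeta_0|\right). \tag{17}$$

Thus $G_q\le Cq^{-3}$. There are at most $2q$ fractions with denominator $q$, which proves uniform convergence of (15).

Call an energy *regular* if it is neither the minimum $\Lambda^2\cos\beta$ nor the separatrix value $\Lambda^2$. Orbits with regular energy are periodic. They form one family of librations and two families of rotations. On each family the frequency $\nu(E)$ is analytic, and it is not constant because it tends to zero at the separatrix.

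Let $\Theta$ be the angle variable, so that $\dot\Theta=\nu(E)$. The function $\dot\zeta-\overline{\dot\zeta}$ is square integrable by (17). Expand it in a Fourier series in $\Theta$. The map $\nu$ has isolated critical points, so it sends absolutely continuous measures to absolutely continuous measures. By the Riemann–Lebesgue lemma, the autocorrelation of $\dot\zeta-\overline{\dot\zeta}$ tends to zero. This gives $G_q(\infty)$. Expanding $\dot\zeta^2$ and integrating over $\zeta_0$ gives $H_q(\infty)$ in the same way. This proves (c).

### B. A single resonance

Fix $r$, and put $\xi_n=x_n-nr$ and $y_n=(v_n-r)/\sqrt\varepsilon$. Equation (4) becomes

$$\xi_{n+1}=\xi_n+\sqrt\varepsilon\,y_{n+1}+O(\varepsilon),\qquad y_{n+1}=y_n+\sqrt\varepsilon f(\xi_n+nr)+O(\varepsilon^{3/2}).$$

For $0<\xi<1/q$, summing a geometric series gives

$$\frac1q\sum_{i=0}^{q-1}f(\xi+i/q)=\frac{\Lambda^2}\pi\sin(\pi\xi-\beta).$$

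The averaged equations are therefore (14), with $\zeta=\pi\xi-\beta$ taken modulo $2\beta$, and $\dot\zeta=\pi y$.

Start in a compact set of regular energies. There the coordinates $(E,\Theta)$ are bi-Lipschitz, and $|y|$ is bounded below near the corner $\zeta=\pm\beta$. Compare a block of $q$ collisions with the flow (14) over time $q\sqrt\varepsilon$.

If the block starts farther than $C\sqrt\varepsilon$ from the corner, the error is $O(\varepsilon)$. Otherwise it is $O(\sqrt\varepsilon)$. The corner is crossed at a speed bounded below, so there are only $O(1)$ blocks of the second kind per unit of $\tau$. Summing the errors, for as long as the energy stays in a slightly larger compact set, we get

$$E_N=E_0+O\big(\sqrt\varepsilon(1+\tau)\big),\qquad\Theta_N=\Theta_0+\nu(E_0)\tau+O\big(\sqrt\varepsilon(1+\tau)^2\big).$$

Both errors tend to zero because $\tau=o(\varepsilon^{-1/4})$. In particular the energy does stay in that set, and $\pi y_N=\dot\zeta(\tau)+o(1)$.

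Now consider initial conditions with $|y_0|\le B$, for a fixed $B$. Those outside our compact set can be given arbitrarily small relative measure, and Theorem 1 bounds $y_N-y_0$ on them. We also have

$$p-p_r=-\tfrac{\pi}2\sqrt\varepsilon\,\sqrt{1-p_r^2}\;y+O(\varepsilon),$$

and $\zeta_0$ is uniform up to an error $O(\varepsilon)$ in total variation. Integrating over $\zeta_0$, with $y_0=O(\sqrt\varepsilon)$, proves (b).

For the ensemble in (a), the element $\rho(p_0)\,dp_0$ becomes

$$\tfrac12\sqrt\varepsilon\,\Big(\rho(p_r)\sqrt{1-p_r^2}+o(1)\Big)\,d\dot\zeta_0.$$

The region $|y_0|\le B$ therefore contributes the term of (15) indexed by $r$, with its integral restricted to $|\dot\zeta_0|\le\pi B$.

### C. The remaining orbits

Let $\mathcal N(Q,B)$ be the set of numbers within $B\sqrt\varepsilon$ of a fraction with denominator at most $Q$. We claim that, for $B$ larger than a fixed constant,

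$$\iint_{v\in[0,2]\setminus\mathcal N(Q,B)}Y^2\,dx\,dv\le C\varepsilon^{3/2}\left(\frac1Q+\frac1B\right). \tag{18}$$

Change variables from $v$ to $I$. Since $|v-I|\le C\sqrt\varepsilon$, the variable $I$ lies outside $\mathcal N(Q,B/2)$. In particular it lies outside every $Z_r^*$ with $q\le Q$. There are three contributions.

First, the term $\gamma^2$ contributes at most $C\sum_{q>Q}q(\lambda/q)^3\le C\varepsilon^{3/2}/Q$.

Second, consider good $\omega\notin\mathcal N(Q,B/4)$. We have $\|m\omega\|\ge B\sqrt\varepsilon/4$ for $m\le Q$, and $\|m\omega\|\ge\lambda$ for the remaining $m\le M$. By (7), the integral of $W_\omega^2$ over $x$ and these $\omega$ is at most

$$C\varepsilon^2\Big(\sum_{m\le Q}\frac1{m^2B\sqrt\varepsilon}+\sum_{m>Q}\frac1{m^2\lambda}\Big)\le C\varepsilon^{3/2}\left(\frac1B+\frac1Q\right).$$

Third, let $I$ lie in a gap $Z_r$. Then $|W_I|\le|W_\omega|+C|Z_r|$ for every $\omega\in Z_r^*\setminus Z_r$. These $\omega$ are good, lie outside $\mathcal N(Q,B/4)$, and have total measure at least $|Z_r|$. Averaging over them bounds the contribution of the gaps by a constant times the first two contributions. This proves (18).

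If $v_0\notin\mathcal N(Q,2B)$, then $v_N\notin\mathcal N(Q,B)$ by Theorem 1. At both times the ensemble has a bounded density with respect to the invariant measure $ds\,dp$. On the arcs this measure is comparable to $dx\,dv$. The flat sides have probability $O(\varepsilon)$, so they contribute only $O(\varepsilon^2)$ to $\langle Y^2\rangle$. Equations (10) and (18) now give

$$\left\langle(p_N-p_0)^2\,\mathbf 1_{v_0\notin\mathcal N(Q,2B)}\right\rangle\le C(\varepsilon+\varepsilon^{3/2}N)^2+C\varepsilon^{3/2}\left(\frac1Q+\frac1B\right). \tag{19}$$

The first term is $o(\varepsilon^{3/2})$. We add the finitely many resonances with $q\le Q$ from subsection B, let $\varepsilon\to0$, and then let $Q,B\to\infty$ using (17). This proves (15).

Finally, for fixed $Q$ and $B$ the event $v_0\in\mathcal N(Q,2B)$ has probability $O(\sqrt\varepsilon)$. Chebyshev's inequality applied to (19) gives the last assertion of (a). $\square$

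## V. The distribution function at short times

Theorem 3(a) shows that the variance is carried by a vanishing fraction of the ensemble. At short times the typical displacement can also be found.

We use the theorem of Kesten [15], in the form stated in Ref. [16]. There is an explicit constant $\sigma_{\rm K}>0$ such that, for $(x,\omega)$ uniform on the unit square,

$$\frac1{\sigma_{\rm K}\log N}\sum_{n=1}^N\left(\{x+n\omega\}-\tfrac12\right)$$

converges in distribution to the standard Cauchy law.

**Theorem 4.** *Let $s_0$ and $\alpha_0$ be independent and uniformly distributed. If $N\to\infty$ and $\varepsilon N^2\log^2N\to0$, then*

$$\frac{p_N-p_0}{2\sigma_{\rm K}\,\varepsilon\sqrt{1-p_0^2}\,\log N}$$

*converges in distribution to the standard Cauchy law.*

*Proof.* At the cost of an arbitrarily small probability, we may assume that $p_0$ lies in a compact subinterval of $(-p_*,p_*)$. Put $\omega=2\delta_0/\pi$. Before this restriction, $(x_0,\omega)$ is uniform modulo one up to an error $O(\varepsilon)$ in total variation.

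Let $S_n=\sum_{j<n}f(x_0+j\omega)$. The Koksma and Erdős–Turán inequalities [17] give

$$\max_{n\le N}|S_n|\le C+C\sum_{m=1}^N\frac1{m\|m\omega\|}.$$

Discard the set where $\|m\omega\|<N^{-2}$ for some $m\le N$, which has probability $O(1/N)$. On the rest, the right side has integral $O(\log^2N)$. Hence, for a large constant $K$, we have $\max|S_n|\le K\log^2N$ outside a set of arbitrarily small probability.

Put $b=C_1K\varepsilon N\log^2N$, with $C_1$ large. Since $Nb\to0$, with probability tending to one $\|x_0+n\omega\|>b$ for all $n<N$.

Suppose $|x_j-x_0-j\omega|\le b$ for $j\le n<N$. No jump of $f$ then separates $x_j$ from $x_0+j\omega$, and (4) gives

$$v_{n+1}-v_0=\varepsilon\left[S_{n+1}+O(Nb+N\varepsilon)\right].$$

The second equation of (4) now gives $|x_{n+1}-x_0-(n+1)\omega|\le CK\varepsilon N\log^2N\le b$. By induction, $v_N-v_0=\varepsilon(S_N+o(1))$.

The function $f(x)-\frac4\pi(\{x\}-\frac12)$ is continuous and piecewise smooth, with zero mean. Its Fourier coefficients are $O(m^{-2})$, so its sums along the rotation are bounded by $C\sum_mm^{-2}\|m\omega\|^{-1}$. This series converges for almost every $\omega$, because the sum of the $2/3$ powers of its terms is integrable. Therefore

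$$p_N-p_0=-2\varepsilon\sqrt{1-p_0^2}\,\Big[\sum_{n<N}\left(\{x_0+n\omega\}-\tfrac12\right)+o(\log N)\Big]$$

in probability. Kesten's theorem completes the proof. $\square$

## VI. Discussion and conclusions

Theorems 1 and 2 describe the possible momentum histories of the stadium, up to constants, and both exponents in Theorem 1 are optimal. The exponent $3/2$ is attained by Theorem 2. The exponent $1/2$ is attained by Theorem 3(b). The shortest transport time (13) is smaller than the fitted time $N_T$ of Ref. [7] by a factor of order $\varepsilon$.

Theorem 3 gives the law of the initial phase seen in Refs. [7,8]. The ensemble launched at $p=0$ corresponds to $r=q=1$. For $\varepsilon^{-1/2}\ll N\ll\varepsilon^{-3/4}$ it satisfies

$$\frac{\langle p_N^2\rangle}\varepsilon\longrightarrow\frac1{2\pi}\int_0^{\pi/2}\frac{\int_z^{\pi/2}V\,d\zeta}{\int_z^{\pi/2}V^{-1}\,d\zeta}\,dz,\qquad V=2\sqrt{\cos z-\cos\zeta}.$$

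The diffusion model (1) predicts $o(\varepsilon^{7/4})$ for $\langle p_N^2\rangle$ on the same window, so it is too small there by a diverging factor. For ensembles with a continuous density, Theorem 3(a) shows that the second moment and the width of the distribution have different orders. They cannot define a common diffusion constant in this phase.

The failure of the linear law extends beyond the window of Theorem 3. Let $d(N)$ be the $L^2$ norm of $p_N-p_0$ in the invariant measure. Equation (15) implies $d(\ell)^2\ge c\varepsilon^{3/2}$. Invariance and the triangle inequality give $d(\ell)\le d(N)+d(N+\ell)$ for every $N$. Thus a law $d(N)^2\le C\varepsilon^{5/2}N$ fails somewhere in every interval $[N,N+\ell]$ with $N\ll\varepsilon^{-1}$.

These results do not contradict normal diffusion on the much longer scale $\varepsilon^{-5/2}$, and we do not prove such diffusion here. We also do not claim that $\varepsilon^{-3/4}$ is the true end of the plateau. The estimates exclude a neighbourhood of grazing collisions, where the expansion (4) is not uniform.
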